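# Weighted Polytopes and Reduced Delzant Spaces

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A reduced Delzant space is a possibly singular symplectic reduction, by a possibly nonabelian compact group, on which a torus of half the dimension acts effectively. Lian and Song showed that the moment polytope determines such a space up to equivariant homeomorphism if all stabilizers are connected, and conjectured that this hypothesis is unnecessary. We prove the conjecture, with a homeomorphism that is symplectic over every face. We then give complete invariants for the space together with its Poisson algebra of smooth functions. The principal one is a system of integer weights on supporting hyperplanes, which need not contain facets. Every weighted polytope comes from an abelian reduction of a vector space, and the normalization of any reduced Delzant space is of this form. Thus the normal spaces, which include all abelian reductions, correspond bijectively to weighted polytopes.

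## 1. Introduction

Let $1\to A\to G\to T\to 1$ be an exact sequence of compact Lie groups, with $T$ a torus of dimension $n$. Let $M$ be a connected Hamiltonian $G$-manifold whose $A$-moment map $J_A$ is proper, and put $X=J_A^{-1}(0)/A$. The smooth functions on $X$ are the restrictions of $A$-invariant smooth functions on $M$. They form a Poisson algebra [1], and $X$ is a stratified symplectic space with a connected open dense stratum [17]. The torus $T$ acts on $X$ with a moment map $J$. Following Lian and Song [10], we call $X$ a *reduced Delzant $T$-space* if $\dim X=2n$ and $T$ acts effectively on the open stratum.

Lian and Song proved that $\Delta=J(X)$ is a rational polytope. Their classification theorem [10, Theorem 1.6] says that $\Delta$ determines the equivariant homeomorphism type of $X$, provided that all stabilizers in $T$ are connected. They conjectured that the proviso can be removed, and observed that $\Delta$ does not determine the smooth structure. We prove the conjecture and identify the information that $\Delta$ misses.

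**Theorem 1.1.** *All stabilizers in a reduced Delzant $T$-space are connected. If two such spaces $X,X'$ have the same polytope, there is an equivariant homeomorphism $\varphi:X\to X'$ with $J'\circ\varphi=J$, which restricts to a symplectomorphism $J^{-1}(F)\to J'^{-1}(F)$ for every open face $F$.*

**Definition 1.2.** *A continuous map of reduced spaces is smooth if it pulls smooth functions back to smooth functions. An isomorphism is an equivariant Poisson diffeomorphism that commutes with the moment maps.*

Let $\mathfrak t_{\mathbb Z}=\ker\exp$, and let $\Lambda\subset\mathfrak t^*$ be the dual lattice. Each primitive $v\in\mathfrak t_{\mathbb Z}$ gives a supporting hyperplane of $\Delta$, the zero set of
$$\ell_v(y)=\langle y,v\rangle-\min_\Delta\langle\cdot,v\rangle .$$

**Definition 1.3.** *A weighted polytope is an $n$-dimensional rational polytope $\Delta\subset\mathfrak t^*$ together with a finitely supported function $k$, from primitive vectors to nonnegative integers, which is positive on the inward facet normals.*

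**Theorem 1.4.** *A reduced Delzant $T$-space determines a weighted polytope $(\Delta,k)$, and an ideal $\mathfrak a_m(w)\subset\mathbb C[\mathfrak t^*]$ for each vertex $w$ and each $m\in\Lambda$. For two such spaces the following are equivalent:*

*i. they are isomorphic;*

*ii. there is an equivariant diffeomorphism between them commuting with the moment maps;*

*iii. they have the same weighted polytope and the same ideals.*

The ideals measure a failure of normality. Near each orbit, $X$ is the product of a manifold and the reduction of a unitary representation $V$ by a stabilizer $K\subset A$. The $K$-invariant real polynomials on $V$ restrict to this reduction, and we write $R$ for the complex algebra they generate. We call $X$ *normal* if all the algebras $R$ are integrally closed.

**Theorem 1.5.** *i. Every weighted polytope $(\Delta,k)$ is realized by a reduction $X_{\Delta,k}$ of some $\mathbb C^d$ by a closed subgroup of $(S^1)^d$.*

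*ii. If $X$ has weighted polytope $(\Delta,k)$, there is a smooth equivariant Poisson homeomorphism $X_{\Delta,k}\to X$ commuting with the moment maps. In each local model it replaces $R$ by its integral closure.*

*iii. $X$ is normal $\Leftrightarrow$ all $\mathfrak a_m(w)$ are unit ideals $\Leftrightarrow$ $X\cong X_{\Delta,k}$.*

*Hence isomorphism classes of normal reduced Delzant $T$-spaces correspond bijectively to weighted polytopes.*

**Corollary 1.6.** *Suppose that at each $T$-fixed point of $X$ the identity component $K^0$ is a torus, $SU_2$ or $SO_3$. Then $X\cong X_{\Delta,k}$. This applies to every $X$ when $A^0$ is a torus or $SU_2$.*

Delzant [5] classified the smooth spaces, and Lerman and Tolman [9] classified orbifolds by polytopes with labels on the facets. The closest work on worse singularities is that of Burns, Guillemin and Lerman [4], extended to noncompact spaces by Wolbert [18]. They define their spaces intrinsically and assume that the non-orbifold singularities are isolated. Their isomorphisms are only required to be continuous at those points. Here the singularities are arbitrary and the smooth structure at them is part of the classification. Facet labels then no longer suffice, as the examples in section 5.3 show. For linear quotients by groups whose identity component is a torus, a related isomorphism problem, without a residual torus, is treated by Herbig, Schwarz and Seaton [7].

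One question is left open: we do not know whether a non-normal reduced Delzant space exists. Theorem 1.4 gives complete invariants in all cases, but we do not determine which proper ideals, if any, occur. Normality of $R$ for every unitary representation is part of a conjecture of Herbig, Schwarz and Seaton [6, Conjecture 1.2]. By Theorem 1.5, that conjecture would imply that weighted polytopes classify all reduced Delzant spaces.

The proofs rest on one identity. On the zero level set of a linear model, the covector $\bar x$ is a combination of logarithmic derivatives of the holomorphic invariants, and the coefficients are the components of the moment map. This expresses every real invariant through holomorphic ones, whatever the group $K$. The weights then come from a factorization into linear forms, which is Sato's structure theorem for prehomogeneous vector spaces [13]; we reprove it in the generality needed. The integral closure of $R$ turns out to be a hypertoric algebra [2], written as in the abelian case of [3]. The local models are glued by the sheaf argument of Lerman and Tolman [9, section 7].

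## 2. Linear Reduced Spaces

Let $V$ be a unitary module for a compact Lie group $H$, and let $K$ be a closed normal subgroup with $B=H/K$ abelian of dimension $r$. We write $\bar x=(\cdot,x)\in V^*$ and normalize the moment map by
$$\langle\Phi(x),\eta\rangle=\bar x(\eta x)/2\pi i,\qquad \eta\in\mathfrak h .$$
Put $Z=\{x:\Phi(x)|_{\mathfrak k}=0\}$ and $Y=Z/K$. Then $\Phi$ induces $s:Y\to\mathfrak b^*$. *Throughout this section we assume that $B$ acts effectively on $Y$ and that $\dim Y=2r$.*

The Poisson algebra $R$ consists of the functions $P(x,\bar x)|_Z$ with $P\in\mathbb C[V\oplus V^*]^K$. A function $u$ has *weight* $m$ if $u(bx)=\chi_m(b)u(x)$, where $\chi_m(\exp\eta)=e^{2\pi i\langle m,\eta\rangle}$. Let $R_m$ be the part of $R$ of weight $m$.

We use the Kempf–Ness theorem [8, 16] in the following form. The set $Z$ consists of the points of least length in the fibers of $\pi:V\to\operatorname{Spec}\mathbb C[V]^K$, and $\pi$ identifies $Y$ homeomorphically with this normal variety.

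### 2.1. Holomorphic invariants

**Lemma 2.1.** *$B$ is a torus. Let $\Lambda_B$ be its weight lattice. There are homogeneous rational functions $f_m$ of weight $m\in\Lambda_B$, with $f_mf_{m'}=f_{m+m'}$, and a pointed rational cone $\sigma\subset\mathfrak b^*$ of dimension $r$, such that the $f_m$ with $m\in\sigma$ form a basis of $\mathbb C[V]^K$.*

Proof: The fraction field $E$ of $\mathbb C[V]^K$ has transcendence degree $r$. Since $B$ acts effectively, every character of $B$ is the weight of a nonzero element of $E$. Elements with linearly independent weights are algebraically independent over $E^B$. Hence $E^B=\mathbb C$, and each weight space of $E$ is a line.

If a character has finite order, a function of that weight has a constant power, so it is constant. Thus the character group is torsion free and $B$ is a torus.

Normalize each $f_m$ to be $1$ at a fixed general point. It is homogeneous because the scalars commute with $H$. The weights of $\mathbb C[V]^K$ form a finitely generated semigroup which generates $\Lambda_B$. It is saturated by normality, so it equals $\sigma\cap\Lambda_B$ for a rational cone $\sigma$. The cone is pointed because the only units are the constants. $\square$

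Write $\deg f_m=\langle m,\delta\rangle$. Fix a lattice point $m_0$ in the interior of $\sigma$, and put $V^\circ=\{f_{m_0}\ne0\}$. All the $f_m$ are units on $V^\circ$, and they form a basis of $\mathbb C[V^\circ]^K$. The set $Z^\circ=Z\cap V^\circ$ is dense in $Z$. For $\alpha\in\mathfrak b^*_{\mathbb C}$, define equivariant maps $\gamma_\alpha:V^\circ\to V^*$, linear in $\alpha$, by $\gamma_m=df_m/f_m$.

**Lemma 2.2.** *A point $x\in V^\circ$ lies in $Z$ if and only if $\bar x=\gamma_\alpha(x)$ for some $\alpha$. In that case $\alpha=s(x)$ and $|x|^2=\langle s(x),\delta\rangle$.*

Proof: We have
$$\gamma_\alpha(x)(\eta x)=2\pi i\langle\alpha,\eta\rangle,\qquad \gamma_\alpha(x)(x)=\langle\alpha,\delta\rangle .$$
If $\bar x=\gamma_\alpha(x)$, these give $\Phi(x)=\alpha$, hence $x\in Z$, and the formula for $|x|^2$.

The first identity also shows that $\pi$ is a submersion on $V^\circ$. The conormal space to its fiber at $x$ is therefore $\{\gamma_\alpha(x)\}$. A point of least length in the fiber has $\bar x$ in this space. $\square$

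**Lemma 2.3.** *For each $P\in\mathbb C[V\oplus V^*]^K$ of weight $m$ there is a polynomial $q$ with*
$$P(x,\gamma_\alpha(x))=q(\alpha)f_m(x)\qquad(x\in V^\circ,\ \alpha\in\mathfrak b^*_{\mathbb C}).$$
*These $q$ form a homogeneous ideal $I_m$, which is the unit ideal for $m\in\sigma$. On $Z^\circ$ we have $R_m=I_m(s)f_m$.*

Proof: The left side is a polynomial in $\alpha$. Its coefficients lie in $\mathbb C[V^\circ]^K$ and have weight $m$, so they are multiples of $f_m$.

The degree in $V^*$ becomes the degree in $\alpha$, so $I_m$ is homogeneous. It is an ideal because the components of $\Phi$ along an $H$-invariant complement of $\mathfrak k$ are invariant polynomials, and they yield the linear functions of $\alpha$. For $m\in\sigma$ take $P=f_m$. The last assertion follows from Lemma 2.2. $\square$

### 2.2. Product formula

**Theorem 2.4.** *There are distinct primitive vectors $v_j\in\mathfrak b_{\mathbb Z}$ and positive integers $k_j$ such that, after the $f_m$ are rescaled,*
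$$|f_m|^2=\prod_j\langle s,v_j\rangle^{k_j\langle m,v_j\rangle}\quad\text{on }Z^\circ .\tag{2.1}$$
*Moreover $\sigma=\{\alpha:\langle\alpha,v_j\rangle\ge0\text{ for all }j\}$, and $s$ induces a homeomorphism $Y/B\to\sigma$.*

Proof: We may assume $r>0$. For $m\in\sigma\cap\Lambda_B$ define $f_m^*\in\mathbb C[V^*]$ by $f_m^*(\bar x)=\overline{f_m(x)}$. By Lemma 2.3,
$$f_m^*(\gamma_\alpha(x))f_m(x)=a_m(\alpha)\tag{2.2}$$
for a homogeneous polynomial $a_m$. We have $a_ma_{m'}=a_{m+m'}$, and $|f_m|^2=a_m(s)$ on $Z$.

The functions $|f_m|$ separate the $B$-orbits in the toric variety $Y$, so $s$ is injective on $Y/B$. It is proper by Lemma 2.2. Since $Z^\circ/H\cong\mathbb R^r$, invariance of domain shows that $U=s(Z^\circ)$ is open and connected. In particular $a_m$ has real coefficients.

Take the logarithmic derivative of (2.2) with respect to $\alpha$ in the direction $m'$, at a point $x\in Z^\circ$ with $\alpha=s(x)$. The result is the Hermitian product
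$$\partial_{m'}\log a_m(\alpha)=(\gamma_{m'}(x),\gamma_m(x)).$$
The left side is real, so the expression is symmetric:
$$\partial_{m'}\log a_m=\partial_m\log a_{m'}.\tag{2.3}$$

Extend $m\mapsto a_m$ multiplicatively to $\Lambda_B$; then (2.3) holds for all $m,m'$. Factor
$$a_m=c_m\prod_j p_j^{\langle m,w_j\rangle},$$
with $p_j$ irreducible, homogeneous and pairwise nonproportional. Each $w_j\in\mathfrak b_{\mathbb Z}$ is nonzero and is nonnegative on $\sigma$. By (2.3), $p_j$ divides
$$\langle m,w_j\rangle\,\partial_{m'}p_j-\langle m',w_j\rangle\,\partial_mp_j .$$
This polynomial has smaller degree, so it vanishes. Hence $\partial_mp_j=0$ whenever $\langle m,w_j\rangle=0$. So $p_j$ is a polynomial in the linear form $\langle\cdot,w_j\rangle$, and therefore a multiple of it. Write $w_j=k_jv_j$ with $v_j$ primitive, and take $p_j=\langle\cdot,v_j\rangle$.

The zero set of $a_{m_0}$ is the union of the hyperplanes $v_j^\perp$, and its preimage under $s$ is $Z\setminus Z^\circ$. By properness $U$ is closed in the complement of these hyperplanes. Hence $U$ is one chamber.

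A point maximizing $|f_{m_0}|$ on the unit sphere satisfies $\gamma_{m_0}(x)=\langle m_0,\delta\rangle\bar x$. By Lemma 2.2, $U$ contains a positive multiple of $m_0$. So $U$ is the chamber on which all $v_j$ are positive. It follows that $c_m>0$, and replacing $f_m$ by $c_m^{-1/2}f_m$ gives (2.1).

Finally $s(Y)=\bar U\supset\sigma$. If $m\in\bar U\cap\Lambda_B$, then $f_m$ is locally bounded on $Y$ by (2.1). It is therefore regular, by normality, and $m\in\sigma$. Thus $\bar U=\sigma$. $\square$

On $Z^\circ$ put $e_m=f_m/|f_m|$ and
$$g_m=e_m\prod_j\langle s,v_j\rangle^{k_j|\langle m,v_j\rangle|/2}=f_m\prod_j\langle s,v_j\rangle^{k_j\max(0,-\langle m,v_j\rangle)} .$$
Then $\bar g_m=g_{-m}$, and $g_{\lambda m}=g_m^\lambda$ for positive integers $\lambda$.

**Lemma 2.5.** *The $e_m$ Poisson commute. There are homogeneous ideals $\mathfrak a_m\subset\mathbb C[\mathfrak b^*]$ with $R_m=\mathfrak a_m(s)g_m$. They satisfy $\mathfrak a_{-m}=\overline{\mathfrak a_m}$, and $\mathfrak a_m=(1)$ for $m\in\pm\sigma$.*

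Proof: Holomorphic functions Poisson commute, and locally $\log f_m=\log e_m+\frac12\log a_m(s)$. Since $s$ is the moment map, for a universal constant $c$ we get
$$0=\{\log e_m,\log e_{m'}\}+c\,(\partial_{m'}\log a_m-\partial_m\log a_{m'}).$$
The second term vanishes by (2.3).

If $qf_m\in R$, then its conjugate $\bar q\,a_mf_{-m}$ lies in $R$. By Lemma 2.3, $\bar q\,a_m$ is a polynomial. So $q$ is divisible by the denominator of $a_m$, which is the factor $g_m/f_m$. The remaining assertions follow by conjugation and Lemma 2.3. $\square$

### 2.3. Normalization

**Theorem 2.6.** *The integral closure of $R$ is $\tilde R=\bigoplus_m\mathbb C[s]\,g_m$. In particular, $R$ is integrally closed if and only if $\mathfrak a_m=(1)$ for all $m$.*

Proof: Inside the normal ring $\bigoplus_m\mathbb C[s]f_m$, the subspace $\tilde R$ is the set on which all the valuations
$$\sum q_mf_m\mapsto\min_m\big(\operatorname{ord}_{v_j^\perp}q_m+k_j\langle m,v_j\rangle\big)$$
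are nonnegative. So $\tilde R$ is a normal ring, and it has the same fraction field as $R$. It suffices to show that each $m\neq0$ has a positive multiple with $\mathfrak a_{\lambda m}=(1)$, for then $g_m^\lambda\in R$. The algebra $\bigoplus_{\lambda\ge0}R_{\lambda m}$ is finitely generated. After replacing $m$ by a multiple, we may therefore assume $R_{\lambda m}=R_m^\lambda$ for all $\lambda\geq 1$.

Let $W\subset V\oplus V^*$ be the Zariski closure of the set of points $(x,\gamma_\alpha(x))$; compare [14]. It is stable under $H_{\mathbb C}$. By Lemma 2.3 and the openness of $U$, we have $\mathbb C[W]^K=R$ and $\mathbb C[W]^H=\mathbb C[s]$. The quotient map $s:W\to\mathfrak b^*_{\mathbb C}$ is the restriction of the complex moment map $\mu(x,\xi)(\eta)=\xi(\eta x)/2\pi i$.

*Step 1. The ideal $I_m$ is principal.* The blow-up of $\mathfrak b^*_{\mathbb C}$ along $I_m$ is $\operatorname{Proj}\bigoplus_\lambda R_{\lambda m}$. It is covered by the affine quotients of the sets $W\cap\Omega$, where $\Omega=\{Q\ne0\}$ and $Q\in\mathbb C[V\oplus V^*]^K$ has weight $m$. We claim that its fibers over $\mathfrak b^*_{\mathbb C}$ are finite.

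Suppose not. Then, for some $\Omega$ and $\alpha$, some $h\in\mathbb C[\Omega]^H$ takes infinitely many values on $W\cap\Omega\cap\mu^{-1}(\alpha)$. The closed orbits in $\Omega$ have only finitely many stabilizer types [11]. So for some subgroup $S$, the function $h$ takes infinitely many values on the set $\Sigma$ of points of this fiber that have closed orbit in $\Omega$ and stabilizer $S$.

Choose $u\in\Sigma$, and a tangent vector $\tau$ at $u$ to the Zariski closure of $\Sigma$, such that $dh(\tau)\ne0$. Then $\tau$ is fixed by $S$ and $d\mu(\tau)=0$. Hence $\omega(\tau,\cdot)$ is an $S$-invariant covector conormal to the orbit of $u$. It defines an invariant element of $\mathcal J/\mathcal J^2$, where $\mathcal J\subset\mathbb C[\Omega]$ is the ideal of the orbit. By reductivity this element lifts to an invariant $h'\in\mathcal J$, and then $\{h,h'\}(u)\ne0$.

But $h$ and $h'$ restrict on $W$ to rational functions of $s$, and these commute in the fraction field of the Poisson algebra $R$. This contradiction proves the claim.

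The blow-up is thus finite and birational over an affine space, so it is an isomorphism. Hence $I_m$ is principal. Write $\mathfrak a_m=(q)$. Then $\mathfrak a_{\lambda m}=(q^\lambda)$ and $\mathfrak a_{-\lambda m}=(\bar q^\lambda)$.

*Step 2. The polynomial $q$ is constant.* Suppose that $p$ is an irreducible factor of $q$. Let $\nu(m')$ be the least order along $\{p=0\}$ of an element of $I_{m'}$. The function $\nu$ is nonnegative and subadditive, and it vanishes on $\sigma$. Also $\nu(\lambda m)>0$ for all $\lambda\ge1$.

Choose $\alpha\in\{p=0\}$ outside every rational subspace that does not contain $\{p=0\}$. Let $u\in W$ lie on the closed orbit over $\alpha$, and let $S$ be its stabilizer. The formula for $\mu$ shows that $\alpha$ vanishes on the Lie algebra of $S$. So the annihilator $L\subset\mathfrak b^*_{\mathbb C}$ of that Lie algebra, which is a rational subspace, contains $\{p=0\}$.

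If $m'\in L\cap\Lambda_B$, some character $\chi_{\lambda m'}$ is trivial on $S$. The closed orbit then carries nowhere vanishing functions of weights $\pm\lambda m'$, and they extend to elements of $R_{\pm\lambda m'}$. Their product lies in $I_{\lambda m'}I_{-\lambda m'}$ and is nonzero at $\alpha$. Hence $\nu(\lambda m')=0$.

By subadditivity, every lattice point of $L_{\mathbb R}+\sigma$ has a positive multiple on which $\nu$ vanishes. In particular $m\notin L_{\mathbb R}+\sigma$. So $L$ is a proper subspace, equal to $\{p=0\}$, and $L_{\mathbb R}+\sigma$ is a half space containing $-m$. Thus $\nu(-\lambda m)=0$ for some $\lambda$. But $p$ is now a real linear form up to a scalar, so it divides $\bar q$, which gives $\nu(-\lambda m)>0$. This is a contradiction. $\square$

## 3. Invariants of a Reduced Delzant Space

Let $X$ be a reduced Delzant $T$-space with polytope $\Delta$. Smooth functions on $\Delta$ are restrictions of smooth functions on $\mathfrak t^*$. We identify them with their pullbacks by $J$.

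### 3.1. Local normal form

Fix a point of $J_A^{-1}(0)$ with image $p\in X$, and put $y=J(p)$. Let $H$ be its stabilizer in $G$ and $V$ its symplectic slice, with an invariant compatible Hermitian structure. Put $K=H\cap A$. Then $B=H/K\subset T$ is the stabilizer of $p$.

The normal form of Marle and Guillemin–Sternberg identifies a neighborhood of the $G$-orbit with a neighborhood in the reduction of $T^*G\times V$ by $H$ [17, section 2]. Reducing by $A$, as in [10, Lemma 2.2], we identify a neighborhood of $T\cdot p$ with a neighborhood of the locus $\zeta=0$, $x=0$ in
$$\{(t,\zeta,x)\in T\times\mathfrak t^*\times Z:\ \zeta|_{\mathfrak b}=s(x)\}/H,\qquad J=y+\zeta .$$
Its smooth functions are the restrictions of $H$-invariant smooth functions on $T\times\mathfrak t^*\times V$.

Counting dimensions gives $\dim Y=2\dim B$. An element of $B$ acting trivially on $Y$ fixes an open subset of the connected open stratum of $X$, so it is trivial. Thus section 2 applies, and **$B$ is connected** by Lemma 2.1. Choose a splitting $T=N\times B$. The model becomes $T^*N\times Y$.

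By Theorem 2.4, $J$ maps a neighborhood of $T\cdot p$ in $X/T$ homeomorphically onto a neighborhood of $y$ in $y+\sigma_y$, where $\sigma_y=\mathfrak n^*\times\sigma$. By the convexity theorem [10, Theorem 1.2], $J$ has connected fibers and convex image. We recover from this several facts of [10, section 3]. The map $J$ identifies $X/T$ with $\Delta$, and $\sigma_y$ is the tangent cone of $\Delta$ at $y$. The open face $F\ni y$ is parallel to $\mathfrak n^*$, so $B=B_F$ depends only on $F$. In the model, $J^{-1}(F)$ is $T^*N\times\{0\}$.

The vectors $v_j$ of Theorem 2.4 satisfy $\ell_{v_j}(y)=0$ and $\langle s,v_j\rangle=\ell_{v_j}$. Put $k_y(v_j)=k_j$, put $k_y(v)=0$ for all other $v$, and let
$$\rho^y_m=\prod_v\ell_v^{\,k_y(v)|\langle m,v\rangle|/2}.$$
Let $\mathfrak a_m(y)\subset\mathbb C[\mathfrak t^*]$ be generated by the pullback of $\mathfrak a_{m|\mathfrak b}$ under $y'\mapsto(y'-y)|_{\mathfrak b}$. It is homogeneous about every point of $F$, and it is the unit ideal for $m\in\sigma_y$.

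Over the interior $\Delta^\circ$, the space $X$ is a symplectic manifold on which $T$ acts freely. An *angle map* over an open subset of $\Delta^\circ$ is a smooth equivariant map $\theta$ to $T$ whose components Poisson commute. Then $(\theta,J)$ is a symplectomorphism onto an open subset of $T^*T$. By Lemma 2.5, the formula
$$\chi_m(\theta_y)=\chi_{m|\mathfrak n}\cdot e_{m|\mathfrak b}$$
defines an angle map $\theta_y$ over the interior points near $y$.

We call the data $(k_y,\theta_y,\mathfrak a_m(y))$ a *chart* at $y$. Its domain is a neighborhood of $y$ in $\Delta$ on which the model is valid, and which meets only facets through $y$.

**Lemma 3.1.** *Let $y'$ lie in the domain of a chart at $y$, and let $\mathcal C_{y'}$ be the ring of smooth complex germs on $\Delta$ at $y'$.*

*i. The germs along $J^{-1}(y')$ of smooth functions of weight $m$ form the module*
$$\mathfrak a_m(y)\,\mathcal C_{y'}\cdot\rho^y_m\,\chi_m(\theta_y).$$

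*ii. Every smooth germ along $J^{-1}(y')$ is a smooth function of finitely many germs that have weights.*

Proof: We use two theorems on linear actions of compact groups. An invariant smooth function is a smooth function of generators of the invariant polynomials [15]. The smooth functions transforming by a given character are generated, over the invariant smooth functions, by polynomials transforming by that character [12]. Cutoff functions of $J$ let us apply both to germs.

A function of weight $m$ on the model is $\chi_{m|\mathfrak n}$ times the restriction of a smooth function on $\mathfrak n^*\times V$ of weight $m|_{\mathfrak b}$. Since $R_0=\mathbb C[s]$, the $H$-invariant smooth functions restrict to smooth functions of $J$. Part i now follows from Lemma 2.5. For part ii, embed $N$ in a vector space by characters and apply the first theorem to $K$. $\square$

### 3.2. Weights and ideals

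**Lemma 3.2.** *Suppose that $y'$ lies in the domains of two charts. Then their weights agree at every $v$ with $\ell_v(y')=0$. Near $y'$, their angle maps differ by a smooth map from $\Delta$ to $T$. The same holds if one of the charts is pulled back from another space by an equivariant diffeomorphism commuting with the moment maps.*

Proof: It suffices to compare a chart at $y$ with a chart at $y'$. We have $\sigma_y\subset\sigma_{y'}$. For $m\in\sigma_y\cap\Lambda$, Lemma 3.1 provides two generators of the same free module. Hence
$$\rho_m^y\,\chi_m(\theta_y)=u_m\,\rho_m^{y'}\chi_m(\theta_{y'})$$
with $u_m$ a unit of $\mathcal C_{y'}$.

Take $m$ in the interior of $\sigma_y$, so that $\langle m,v\rangle>0$ for every $v$ that occurs. In the identity $(\rho^y_m)^2=|u_m|^2(\rho^{y'}_m)^2$, compare the lowest order Taylor terms at $y'$. Unique factorization gives the equality of the weights.

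Also $\chi_m(\theta_y)/\chi_m(\theta_{y'})=u_m/|u_m|$ is smooth, and the lattice points of $\sigma_y$ generate $\Lambda$. This proves the second assertion. The argument does not use the Poisson bracket, which proves the third. $\square$

Thus $y\mapsto k_y(v)$ is locally constant on the convex set $\Delta\cap\{\ell_v=0\}$. Call its value $k(v)$. Each such set contains a vertex, so $k$ has finite support. By Theorem 2.4, $k$ is positive on the facet normals. Hence $(\Delta,k)$ is a weighted polytope. Put
$$\rho_m=\prod_v\ell_v^{\,k(v)|\langle m,v\rangle|/2}.$$
Near $y$, the ratio $\rho_m/\rho^y_m$ is smooth and positive. By Lemmas 3.1 and 3.2 there is a sheaf of ideals $\mathcal I_m$ on $\Delta$, independent of the charts, with the following property:
$$\text{the smooth functions of weight $m$ near $J^{-1}(y)$ are }\ \mathcal I_m\cdot\rho_m\,\chi_m(\theta_y).\tag{3.1}$$
Near $y$ it is generated by $\mathfrak a_m(y)$.

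**Lemma 3.3.** *The sheaf $\mathcal I_m$ determines all the ideals $\mathfrak a_m(y)$. It is determined by the ideals $\mathfrak a_m(w)$ at the vertices. If these are all unit ideals, so is every $\mathfrak a_m(y)$.*

Proof: A polynomial ideal that is homogeneous about $y$ is the contraction of the ideal it generates in the formal power series at $y$. For $\mathfrak a_m(y)$, the latter ideal is generated by the Taylor series of $\mathcal I_m$. This proves the first assertion.

It follows that for $y'$ near $y$, the ideal $\mathfrak a_m(y')$ is the contraction of the formal ideal generated by $\mathfrak a_m(y)$ at $y'$. If $y'$ lies in the same open face as $y$, homogeneity about $y'$ gives $\mathfrak a_m(y')=\mathfrak a_m(y)$. So the ideal is constant along each open face. Since every open face accumulates at a vertex, the other assertions follow. $\square$

## 4. Realizing Weighted Polytopes

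We use the construction of Delzant, Lerman and Tolman, with a coordinate for every hyperplane of positive weight. Given $(\Delta,k)$, let $v_1,\dots,v_d$ be the support of $k$, and put $k_i=k(v_i)$. Map $G=(S^1)^d$ onto $T$ by sending the $i$th basis vector of its lattice to $k_iv_i$, and let $A$ be the kernel. Let $G$ act on $\mathbb C^d$ with the moment map whose components are
$$|z_i|^2+k_i\min_\Delta\langle\cdot,v_i\rangle .$$
Define $X_{\Delta,k}=J_A^{-1}(0)/A$.

**Theorem 4.1.** *$X_{\Delta,k}$ is a reduced Delzant $T$-space with weighted polytope $(\Delta,k)$. All its ideals $\mathcal I_m$ are unit ideals.*

Proof: The facet normals span $\mathfrak t$ positively, so there is a relation $\sum b_ik_iv_i=0$ with all $b_i>0$. The corresponding component of $J_A$ is $\sum b_i|z_i|^2$ plus a constant. Hence $J_A$ is proper.

We have $J_A(z)=0$ exactly when there is a $y$ with $|z_i|^2=k_i\ell_{v_i}(y)$ for all $i$. Such a $y$ lies in $\Delta$, and it is the value of $J$. The preimage of $\Delta^\circ$ is dense, and over each interior point the level set is a free $G$-orbit. So $X_{\Delta,k}$ is a reduced Delzant $T$-space with polytope $\Delta$.

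A monomial $z^a\bar z^b$ is $A$-invariant of weight $m$ exactly when $a_i-b_i=k_i\langle m,v_i\rangle$ for all $i$. Each such monomial is a monomial in the $|z_i|^2$ times the one of least degree, which we call $z_m$. By the two theorems quoted in Lemma 3.1, the smooth functions of weight $m$ are $C^\infty(\Delta)\,z_m$. Moreover
$$|z_m|=\text{const}\cdot\prod_i\ell_{v_i}^{\,k_i|\langle m,v_i\rangle|/2}.$$
Comparing $z_m$ with the generator given by a chart at $y$, as in Lemma 3.2, shows that the weights are $k$.

Now (3.1) gives $z_m=q\,\rho_m\chi_m(\theta_y)$ with $q\in\mathcal I_m$ and $|q|$ a positive constant. So $\mathcal I_m$ is the unit ideal. $\square$

## 5. Classification of Reduced Delzant Spaces

### 5.1. Global angle coordinates

**Lemma 5.1.** *There is an angle map $\theta$ over all of $\Delta^\circ$ such that, near each $y\in\Delta$, we have $\theta=\exp(dh)\,\theta_y$ for some smooth real function $h$ on $\Delta$.*

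Proof: By Lemma 3.2, the angle maps of two charts differ locally by $\exp\eta$, where $\eta$ is a smooth map from $\Delta$ to $\mathfrak t$. Regard $\eta$ as a one-form. Both angle maps have commuting components, so $\eta$ is closed on $\Delta^\circ$. Extend $\eta$ to a ball about a point of $\Delta$ and integrate radially. Since $\Delta$ is convex, this gives a smooth $h$ with $dh=\eta$ on the part of $\Delta$ in the ball.

The charts therefore define a Čech cocycle in the sheaf $\mathcal L$ of maps that are locally of the form $\exp(dh)$. There is an exact sequence
$$0\to\mathbb R\oplus\mathfrak t_{\mathbb Z}\to C^\infty_\Delta\to\mathcal L\to0 .$$
The middle sheaf is fine and $\Delta$ is contractible, so $H^1(\Delta,\mathcal L)\cong H^2(\Delta,\mathbb R\oplus\mathfrak t_{\mathbb Z})=0$. Hence the $\theta_y$ can be corrected by local sections of $\mathcal L$ so that they agree on overlaps. The corrected maps are still angle maps. $\square$

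In particular, (3.1) holds with $\theta$ in place of $\theta_y$.

**Lemma 5.2.** *The inverse of $(\theta,J)$ extends to a continuous equivariant surjection $\kappa:T\times\Delta\to X$. For each open face $F$, it induces a symplectomorphism $T/B_F\times F\to J^{-1}(F)$, where the source has its standard action-angle form.*

Proof: We work near $y\in F$. The part of $Y$ where $f_m\geq0$ for all $m\in\sigma$ maps homeomorphically onto $Y/B\cong\sigma$. So the section $\{\theta_y=1\}$ of $J$ extends continuously to a neighborhood of $y$ in $\Delta$. The section $\{\theta=1\}$ is obtained from it by acting with $\exp(-dh)$, so it extends too. Sweeping it out by $T$ defines $\kappa$, which is onto because the fibers of $J$ are orbits.

Over $F$ the model is $T^*N$ with $N=T/B_F$, and the first section is the cotangent fiber at the identity. Modulo $B_F$, the correction $\exp(-dh)$ equals $\exp(-d(h|_F))$. This acts symplectically, which proves the last assertion. $\square$

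### 5.2. Proofs of the theorems

**Proof of Theorem 1.1.** The stabilizers are connected by section 3.1. For $X$ and $X'$ with the same polytope, the maps $\kappa$ and $\kappa'$ are quotient maps of compact Hausdorff spaces. Their fibers are the same, namely the cosets of $B_F$ over each face $F$. So $\varphi\circ\kappa=\kappa'$ defines an equivariant homeomorphism with $J'\circ\varphi=J$. It is symplectic over each face by Lemma 5.2. $\square$

**Lemma 5.3.** *Suppose in addition that $k=k'$ and that $\mathcal I'_m\subset\mathcal I_m$ for all $m$. Then $\varphi$ is smooth and Poisson.*

Proof: We have $\theta'\circ\varphi=\theta$. By (3.1), $\varphi$ pulls smooth germs of weight $m$ back to smooth germs. By Lemma 3.1ii it pulls all smooth germs back to smooth germs, and a partition of unity on $\Delta$ shows that $\varphi$ is smooth. It preserves brackets over $\Delta^\circ$, hence everywhere by continuity. $\square$

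**Proof of Theorem 1.4.** Clearly i implies ii. Assume ii. Lemma 3.2 shows that the weights agree, and with (3.1) that the sheaves $\mathcal I_m$ agree. Lemma 3.3 then gives iii.

Assume iii. The sheaves agree by Lemma 3.3. Applying Lemma 5.3 to $\varphi$ and to its inverse gives i. $\square$

**Proof of Theorem 1.5.** Part i is Theorem 4.1. By that theorem and Lemma 5.3, the map $\varphi:X_{\Delta,k}\to X$ is smooth and Poisson.

Consider a local model $T^*N\times Y$ of $X$, and use $\varphi$ to regard functions on $X_{\Delta,k}$ as functions on it. The smooth functions of weight $m$ on $X_{\Delta,k}$ are generated by $\rho_m\chi_m(\theta)$, which is a unit multiple of $\chi_{m|\mathfrak n}\,g_{m|\mathfrak b}$. So the smooth functions on $X_{\Delta,k}$ are locally the smooth functions of the coordinates on $T^*N$ and of elements of $\tilde R$. By Theorem 2.6, this proves part ii.

By Theorem 2.6 and Lemma 3.3, $X$ is normal if and only if all $\mathfrak a_m(w)$ are unit ideals. By Theorems 1.4 and 4.1, this holds if and only if $X\cong X_{\Delta,k}$. $\square$

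**Proof of Corollary 1.6.** By [6, Theorems 1.3 and 1.4], the algebra $R$ of any unitary representation of a torus or of $SU_2$ is normal. A representation of $SO_3$ is one of $SU_2$. The algebra for $K$ is the ring of $K/K^0$-invariants in the algebra for $K^0$, so it is normal as well. Theorem 2.6 now shows that the ideals at the vertices are unit ideals, and Theorem 1.5iii applies. $\square$

### 5.3. Examples

Let $\Delta$ be the triangle with vertices $(0,0),(1,0),(0,1)$. Give its facet normals weight $1$, give $(1,1)$ weight $j\geq 0$, and give all other vectors weight $0$. For $j=0$ we obtain $\mathbb P^2$. All the resulting spaces are homeomorphic to $\mathbb P^2$ and have the same facet labels. By Lemma 5.3, applied locally, they are isomorphic away from the fixed point over $(0,0)$. Yet by Theorem 1.4 no two of them are isomorphic.

Weights away from the facets also arise naturally from nonabelian groups. Let $K=SU_2$ act on $V=(\mathbb C^2)^3$, and let $H$ be generated by $K$ and the three circles that scale the factors. The holomorphic invariants are the polynomials in $f_{ij}=\det(x_i,x_j)$, so $\sigma$ is an octant. Let $s_{12},s_{13},s_{23}$ be its coordinates, and let $t$ be their sum. On $Z$ we have $\sum x_ix_i^*=t\cdot 1$ and $|x_3|^2=s_{13}+s_{23}$. Therefore
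$$|f_{12}|^2=\det(t-x_3x_3^*)=s_{12}\,(s_{12}+s_{13}+s_{23}),$$
and similarly for the other pairs. So $Y$ is homeomorphic to $\mathbb C^3$, and its three facets have weight $1$. But there is a fourth hyperplane of weight $1$, which meets the octant only at its apex.
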